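# The exact nonlinearity condition in Kon'kov's Liouville theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kon'kov gave sufficient conditions under which all non-negative solutions of $\operatorname{div}A(x,Du)+b|Du|^{p-1}\ge q\,g(u)$ vanish. We replace his condition on $g$ by one that is necessary and sufficient. At the same time we allow $q$ to be supported on arbitrarily thin shells, and $b$ to have critical singularities, up to a sharp form bound. We also show that the infima of $g$ and $q$ in his theorem can be replaced by the increasing rearrangement of $g$ and by radial medians of $q$. Finally, we prove the Keller–Osserman theorem for measurable coefficients with no monotonicity assumption on $g$.

## 1. The problem and previous results

Let $n\ge2$, $p>1$, $p'=p/(p-1)$, and let $\Omega\subset\mathbb R^n$ be open and unbounded. We study

$$\operatorname{div}A(x,Du)+b(x)|Du|^{p-1}\ge q(x)g(u)\quad\text{in }\Omega,\qquad u|_{\partial\Omega}=0.\tag{1}$$

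Here $A(x,\xi)\cdot\xi\ge C_1|\xi|^p$ and $|A(x,\xi)|\le C_2|\xi|^{p-1}$ with $C_1,C_2>0$. The function $b$ is measurable, $0\le q\in L^1_{\rm loc}(\Omega)$, and $g\in C[0,\infty)$ is positive on $(0,\infty)$. Neither $A$ nor $g$ is assumed monotone.

Write $B_r=\{|x|<r\}$. As in [K1], a *solution* is a function $u\ge0$ such that:

- $u\in W^{1,p}\cap L^\infty(\Omega\cap B_r)$ for all $r$, and $A(x,Du)$ is measurable;
- the inequality in (1) holds in distributions;
- $\psi u\in W^{1,p}_0(\Omega)$ for all $\psi\in C_0^\infty(\mathbb R^n)$.

It is *trivial* if $u=0$. Relations between functions are understood almost everywhere, and conditions on $q$ and $b$ are imposed only in $\Omega$.

Put $g_\theta(t)=\inf_{(t/\theta,\theta t)}g$ and
$$f_\sigma(r)=\frac{\operatorname{ess\,inf}q}{1+r\operatorname{ess\,sup}|b|},$$
with both extrema taken over $\Omega\cap\{r/\sigma<|x|<\sigma r\}$.

**Kon'kov's theorem** [K1, Theorem 2.1]. *Let $b,q$ be bounded on bounded sets, and let all large spheres $\partial B_r$ meet $\Omega$. Suppose that for some $\theta,\sigma>1$*
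$$\int_1^\infty (t\,g_\theta(t))^{-1/p}\,dt<\infty,\tag{2}$$
$$\int^\infty (rf_\sigma(r))^{1/(p-1)}\,dr=\infty.\tag{3}$$
*Then every solution of (1) is trivial.*

To my knowledge this is still the best result in the generality of (1). The closest other results are as follows.

- Kon'kov [K2] treats other powers of $|Du|$. For the power $p-1$ he still requires (2) and (3).
- Kon'kov [K3] treats the $\varphi$-Laplacian without drift. He again takes infima over wide annuli, and his hypothesis on $g$ makes it comparable to $g_\theta$.
- Sirakov and Sobral [SS] prove a Keller–Osserman theorem for linear divergence-form operators with drift uniformly locally in $L^s$, $s>n$. They take $q=1$ and $g$ nondecreasing. They also allow zero-order terms, which we do not consider.
- For $\Delta u=g(u)$, Dumont, Dupaigne, Goubet and Rădulescu [DDGR] showed that the classical condition of Keller and Osserman [Ke, O] governs boundary blow-up even for non-monotone $g$. Comparison with radial solutions, which is available for the Laplacian, is not available for (1).

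## 2. New results

### The nonlinearity

For $0<a\le z\le\infty$ with $a$ finite, define
$$T(a,z)=\int_a^z\Big(\int_a^t g\Big)^{-1/p}dt,\qquad V(a,z)=\sup\sum_i T(a_i,z_i)^{p'}.$$
The supremum is over finite families of disjoint bounded intervals $(a_i,z_i)\subset(a,z)$.

For an interval $I\subset(0,\infty)$, the increasing rearrangement of $g|_I$ is
$$g_I^*(s)=\sup\{y\ge0:|\{t\in I:g(t)<y\}|\le s\}.$$
Put
$$N(I)=\int_0^\infty (s\,g_I^*(s))^{-1/p}ds=p'\int_0^\infty|\{t\in I:g(t)^{-1/p}>y\}|^{1/p'}dy.\tag{4}$$
With $G(t)=\int_0^tg$, the classical Keller–Osserman condition is
$$\int_1^\infty G(t)^{-1/p}dt<\infty.\tag{KO}$$
In Section 3 we show that
$$(2)\ \Longrightarrow\ N((1,\infty))<\infty\ \Longrightarrow\ V(1,\infty)<\infty\ \Longrightarrow\ \text{(KO)}.\tag{5}$$

### The coefficients

Fix $\delta\ge0$. For measurable $E\subset\mathbb R^n$, let $\beta(E)\in[0,\infty]$ be the least constant such that
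$$\|b\phi\|_{L^p(E\cap\Omega)}\le\delta\|D\phi\|_p+\beta(E)\|\phi\|_p\qquad\text{for all }\phi\in W^{1,p}(\mathbb R^n).$$
Our assumption on the drift is
$$\delta<pC_1,\qquad \beta(B_r)<\infty\ \text{ for all }r.\tag{B}$$
Always $\beta(E)\le\operatorname{ess\,sup}_{E\cap\Omega}|b|$, so Kon'kov's drifts satisfy (B) with $\delta=0$. If $p<n$, Sobolev's inequality shows that $b\in L^n_{\rm loc}(\mathbb R^n)$ is allowed with arbitrarily small $\delta>0$. Hardy's inequality shows that $|b|\le\gamma/|x|$ is allowed when $\gamma<(n-p)C_1$.

A *shell* is a set $S(r,h)=\{r<|x|<r+h\}$ with $0<h\le r$. Let $0<\alpha\le1$.

**Condition $(D_\alpha)$.** There are disjoint shells $S_j=S(r_j,h_j)$ with $r_j\to\infty$, measurable sets $E_j\subset(r_j,r_j+h_j)$ with $|E_j|\ge\alpha h_j$, and numbers $Q_j>0$, such that $q(x)\ge Q_j$ for $|x|\in E_j$ and
$$\sum_j w_j=\infty,\qquad w_j:=h_j\Big(\frac{h_jQ_j}{1+h_j\beta(S_j)}\Big)^{1/(p-1)}.$$

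In Kon'kov's setting, (3) implies $(D_1)$. Indeed, take $\lambda=\min(\sigma,2)$, $S_j=\{\lambda^j<|x|<\lambda^{j+1}\}$ and $Q_j=\operatorname{ess\,inf}_{S_j\cap\Omega}q$. The part of the integral (3) over $(\lambda^j,\lambda^{j+1})$ is then at most $C(\lambda,p)w_j$. Shells with $Q_j=0$ are discarded.

### The theorems

**Theorem 1 (exact condition on $g$).** *For given $n,p,g$, the following are equivalent.*

1. $V(1,\infty)<\infty$.
2. *For all $\Omega,A,b,q$ satisfying (B) and $(D_1)$, every solution of (1) is trivial.*
3. *For all $\Omega,A,b,q$ as in Kon'kov's theorem that satisfy (3), every solution of (1) is trivial.*

*If $V(1,\infty)=\infty$, statement 3 already fails for the $p$-Laplacian on $\mathbb R^n$. One can take $b=0$ if $p<n$, and $0\le b\le C/(1+|x|)$ if $p\ge n$.*

**Theorem 2 (rearrangements and medians).** *For each $\alpha\in(0,1]$ there is $\delta_0=\delta_0(n,p,C_1,C_2,\alpha)>0$ with the following property. If $N((1,\infty))<\infty$, (B) holds with $\delta\le\delta_0$, and $(D_\alpha)$ holds, then every solution of (1) is trivial.*

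For example, if $q(x)\ge q_0(|x|)$, one may take $\alpha=1/2$ and let $Q_j$ be a median of $q_0$ on $(r_j,r_j+h_j)$. This improves Kon'kov's theorem even when $g$ is a power and $b=0$.

**Theorem 3 (Keller–Osserman without monotonicity).** *Assume (B). Suppose there is $c_0>0$ such that, for every large $r$, some shell $S=S(r,h)$ satisfies $h\beta(S)\le1$ and $q\ge c_0h^{-p}$ on $S$. If (KO) holds, every solution of (1) is trivial. If (KO) fails, $\Delta_pu=g(u)$ has a positive solution on $\mathbb R^n$.*

Given (B), the hypothesis on shells in Theorem 3 holds in both of these cases:

- $|b|\le C|x|^k$ and $q\ge c|x|^{pk}$ near infinity, for some $k\ge-1$.
- $q\ge c>0$ and $\beta(\mathbb R^n)<\infty$. This includes drifts uniformly locally in $L^s$, $s>\max(n,p)$.

Theorems 1 and 2 each strictly contain Kon'kov's theorem. Section 8 gives examples, and shows that the constant $pC_1$ in (B) cannot be increased when $p<n$.

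The main new tool is Proposition 6. It says that the maximum of $u$ crosses any range of values at least as fast, up to a constant, as the solution of the one-dimensional equation started from rest. The constant does not depend on $g$.

Several ingredients are known. Following the maximum across shells comes from [K1]. We use De Giorgi's iteration, truncation estimates of Boccardo–Gallouët type, and F. Riesz's rising-sun argument. High powers as test functions are a standard device for form-bounded drifts; see [Ki]. Lemma 4(d) is akin to the Modica–Mortola inequality and to the level-set estimates of Julin used in [SS].

## 3. Elementary properties of $T$, $V$ and $N$

The second formula in (4) shows that $N$ is monotone and countably subadditive, and that
$$N(I)\le p'|I|^{1/p'}(\inf_I g)^{-1/p}.\tag{6}$$
By Minkowski's inequality, disjoint intervals $I_i\subset I$ satisfy
$$\sum_iN(I_i)^{p'}\le N(I)^{p'}.\tag{7}$$
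Jensen's inequality, Fubini's theorem and the Hardy–Littlewood rearrangement inequality give
$$T(a,z)\le\int_a^z(t-a)^{-1-1/p}\int_a^tg(s)^{-1/p}ds\,dt\le p\int_a^z\big((s-a)g(s)\big)^{-1/p}ds\le pN((a,z)).$$
Together with (7), this yields $V(a,z)\le(pN((a,z)))^{p'}$. This proves the second implication in (5), and shows that $V(a,z)<\infty$ for finite $z$. The third implication follows from $\int_1^\infty G^{-1/p}\le T(1,\infty)\le V(1,\infty)^{1/p'}$.

For the first implication, let $I_k=(\theta^k,\theta^{k+1})$. On $I_k$ we have $g_\theta\le\inf_{I_k}g$. So (6) gives $N(I_k)\le C(\theta,p)\int_{I_k}(tg_\theta)^{-1/p}dt$, and we sum over $k\ge0$.

Finally, $T(a,z)\le T(a,s)+T(s,z)$ for $a<s<z$. Hence
$$V(a,\infty)\le2^{p'}\big(V(a,s)+V(s,\infty)\big).$$
Thus finiteness of $V(a,\infty)$ does not depend on $a>0$. The same holds for $N((a,\infty))$.

## 4. Local estimates

Assume (B), and let $u$ be a solution, extended by zero to $\mathbb R^n$. Unless stated otherwise, $c,C>0$ depend only on $n,p,C_1,C_2,\delta$.

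Let $\eta\ge0$ be Lipschitz with compact support in $\mathbb R^n$. Let $\Phi$ be nondecreasing and locally Lipschitz on $[0,\infty)$, with $\Phi(0)=0$. Then $\eta^p\Phi(u)$ is a bounded element of $W_0^{1,p}(\Omega)$. It is the limit, in $W^{1,p}$ and a.e., of uniformly bounded non-negative test functions supported in a fixed ball. By (B), $b|Du|^{p-1}$ is integrable on that ball. Dominated convergence and Fatou's lemma therefore give
$$C_1\int\eta^p\Phi'(u)|Du|^p+\int\eta^p\Phi(u)\,q\,g(u)\le\int\big(pC_2|D\eta|+|b|\eta\big)\eta^{p-1}\Phi(u)|Du|^{p-1}.\tag{8}$$

Since $\delta<pC_1$, we can fix $\kappa\ge1$ such that $\gamma=p\kappa-p+1$ satisfies $C_1\gamma/\kappa>\delta$. For $\delta\le C_1/2$ we take $\kappa=1$. The constants below are then independent of $\delta$.

For a ball $B=B(x,\rho)$ write $\lambda B=B(x,\lambda\rho)$. For $k,m>0$, call $(B,k,m)$ *admissible* if
$$u\le k+m\ \text{ in }B,\qquad \rho\,\beta(B\cap\{u>k\})\le1.$$
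Increasing $k$ preserves admissibility.

**Lemma 4.** *Let $(B,k,m)$ be admissible and let $v=(u-k)_+$.*

**(a)** *If $\ell\ge0$, $w=(v+\ell)^\kappa$, and $\eta$ is supported in $B$, then*
$$\|\eta Dw\|_p\le C\big(\|wD\eta\|_p+\rho^{-1}\|\eta w\|_p\big).$$

**(b)** *For each $\tau\in(0,1)$ there is $\varepsilon_\tau>0$, depending only on $\tau,n,p,C_1,C_2,\delta$, such that*
$$|\{u>k\}\cap\tfrac12B|\le\varepsilon_\tau\rho^n\quad\Longrightarrow\quad u\le k+\tau m\ \text{ in }\tfrac14B.$$

**(c)** *For every bounded Borel function $\phi\ge0$ vanishing outside $(k,k+m)$,*
$$\int_{\frac12B\cap\{u>k\}}q\,g(u)\le Cm^{p-1}\rho^{n-p},\qquad \int_{\frac12B}\phi(u)|Du|^p\le Cm^{p-1}\rho^{n-p}\int\phi(t)\,dt.$$

**(d)** *Suppose $q\ge Q>0$ on $B\cap\{u>k\}$, and $u\le k$ on a ball of radius $\rho/4$ contained in $\frac12B$. Let $0<t\le m$ and $H=\int_k^{k+t}g$. Then*
$$|\{u\ge k+t\}\cap\tfrac12B|\le C\rho^n\Big(\frac{m}{\rho\,(QH)^{1/p}}\Big)^{p-1}.$$

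*Proof.* Put $E=B\cap\{u>k\}$.

(a) Use (8) with $\Phi(u)=(v+\ell)^\gamma-\ell^\gamma$. We have
$$\Phi'(u)|Du|^p=\gamma\kappa^{-p}|Dw|^p,\qquad \Phi(u)|Du|^{p-1}\le\kappa^{1-p}w|Dw|^{p-1}.$$
Hölder's inequality and the definition of $\beta$ give
$$\frac{C_1\gamma}{\kappa}\|\eta Dw\|_p\le pC_2\|wD\eta\|_p+\|b\eta w\|_{L^p(E)}\le(pC_2+\delta)\|wD\eta\|_p+\delta\|\eta Dw\|_p+\rho^{-1}\|\eta w\|_p.$$
The term $\delta\|\eta Dw\|_p$ is absorbed on the left.

(b) For $i\ge0$ put
$$k_i=k+\tau m(1-2^{-i}),\qquad\rho_i=\rho(1+2^{-i})/4,\qquad Y_i=\rho^{-n}|\{u>k_i\}\cap B(x,\rho_i)|.$$
Apply (a) to $w=(u-k_i)_+^\kappa\le m^\kappa$, with a standard cutoff $\eta$ between $B(x,\rho_{i+1})$ and $B(x,\rho_i)$. Sobolev's inequality for $\eta w$ with exponent $p\chi$, where $\chi=n/(n-1)$, gives
$$(\tau2^{-i-1})^{\kappa p}\,Y_{i+1}^{1/\chi}\le C2^{ip}Y_i.$$
Thus $Y_{i+1}\le C_\tau K^iY_i^\chi$ with $K=2^{(\kappa+1)p\chi}$. Since $\chi>1$, $Y_i\to0$ if $Y_0$ is small enough.

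(c) Let $\eta$ be a standard cutoff between $\frac12B$ and $B$. Part (a) with $\ell=m$ gives $\|\eta Dv\|_p\le Cm\rho^{n/p-1}$. Also $\|D\eta\|_p+\|b\eta\|_{L^p(E)}\le C\rho^{n/p-1}$. So if $0\le\Phi\le1$ and $\Phi=0$ on $[0,k]$, the right side of (8) is at most $Cm^{p-1}\rho^{n-p}$. Letting $\Phi\uparrow1_{(k,\infty)}$ gives the first estimate. Taking $\Phi(t)=\int_0^t\phi\big/\int\phi$ gives the second. (If $\int\phi=0$, then $\phi(u)Du=0$ a.e.)

(d) Let $\phi=g1_{(k,k+t)}$ and $W=H^{-1}\int_0^u\phi$. By Hölder's inequality and (c),
$$\int_{\frac12B}|DW|\le\frac1H\Big(\int_{\frac12B}\phi(u)\Big)^{1/p'}\Big(\int_{\frac12B}\phi(u)|Du|^p\Big)^{1/p}\le\frac{Cm^{p-1}\rho^{n-p}}{(QH)^{1/p'}}.$$
The function $W$ vanishes on a fixed fraction of $\frac12B$, so Poincaré's inequality gives $\int_{\frac12B}W\le C\rho\int_{\frac12B}|DW|$. Since $W=1$ on $\{u\ge k+t\}$, the claim follows. ∎

Define $M(r)=\operatorname{ess\,sup}_{B_r}u$, with $M(0)=0$, and put $R(s)=\sup\{r:M(r)\le s\}$. The function $M$ is nondecreasing and left continuous. So whenever $R(s)$ is finite,
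$$M(R(s))\le s<M(r)\qquad\text{for all }r>R(s).\tag{9}$$

**Lemma 5.** *Suppose $M(r)>0$, and $q(x)\ge Q>0$ for $|x|\in E$, where $E\subset(r,r')$ has positive measure. Then $M(r')>M(r)$.*

*Proof.* Suppose $M(r')=M(r)=a$. For every sufficiently small ball $B\subset B_{r'}$ and all $0<k<a$, the triple $(B,k,a-k)$ is admissible. By Lemma 4(a), the functions $((u-k)_+/(a-k))^\kappa$ are bounded in $W^{1,p}_{\rm loc}(B_{r'})$. As $k\uparrow a$ they converge boundedly to $1_{\{u=a\}}$. This indicator is therefore a Sobolev function, and so it is constant in $B_{r'}$.

If the constant is $0$, then $|\{u>k\}\cap B_{r'}|\to0$. Cover $\overline{B_r}$ by finitely many of the balls $\frac14B$. Lemma 4(b) gives $M(r)\le(a+k)/2<a$ for $k$ close to $a$, a contradiction.

If the constant is $1$, then $u=a$ in $B_{r'}$, and in particular $|B_{r'}\setminus\Omega|=0$. Letting $k\uparrow a$ in Lemma 4(c) gives $q=0$ in $B_{r'}$, again a contradiction. ∎

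## 5. The shell estimate

**Proposition 6.** *Let $S=S(r,h)$ satisfy $h\beta(S)\le1$, and let $q\ge Q>0$ on $S$. If $a>0$ and $R(a)=r$, then*
$$T\big(a,M(r+h)\big)\ge c\,h\,Q^{1/p}.$$
*In particular, by Lemma 5, this holds with $a=M(r)$ whenever $M(r)>0$.*

*Proof.* Put $z=M(r+h)$. By (9), $z>a$.

**Step 1: growth from a good level.** Suppose $s\in(a,z)$ and $L,\Lambda>0$ satisfy
$$\int_s^{s+t}g\ge\Lambda\min(t/L,1)\qquad\text{for all }t>0.\tag{10}$$
Write $R=R(s)\in[r,r+h)$. For $0<d\le r+h-R$ put $\mu(d)=M(R+d)-s$, which is positive by (9). We claim that
$$d\,(Q\Lambda)^{1/p}\le C\max(\mu(d),L).\tag{11}$$

Set
$$\psi(\mu)=\frac{\mu}{\min(\mu/L,1)^{1/p}}=\max(\mu,L^{1/p}\mu^{1/p'}),\qquad X(d)=\frac{\psi(\mu(d))}{d\,(Q\Lambda)^{1/p}}.$$
Since $\psi(\mu)\le\max(\mu,L)$, it suffices to bound $X(d)$ from below. Note that $\psi(\lambda\mu)\le\lambda^{1/p'}\psi(\mu)$ for $0<\lambda\le1$. Fix $\tau$ by $(2\tau)^{1/p'}=1/8$.

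Let $|x|=R$ and $B=B(x,d)$. Up to a null set, $B\cap\{u>a\}\subset S$. Hence $(B,s,\mu(d))$ is admissible. Also $u\le s$ on $B_R\cap\frac12B$, which contains a ball of radius $d/4$. Lemma 4(d) with $t=\tau\mu(d)$, together with (10), gives
$$|\{u>s+\tau\mu(d)\}\cap\tfrac12B|\le Cd^n\big(\tau^{-1/p}X(d)\big)^{p-1}.$$
Choose $c_1>0$ so that the right side is at most $\varepsilon_\tau d^n$ when $X(d)\le c_1$. In that case Lemma 4(b), applied at the level $s+\tau\mu(d)$, gives $u\le s+2\tau\mu(d)$ in $\frac14B$. This holds for every $x\in\partial B_R$, so $\mu(d/4)\le2\tau\mu(d)$. Therefore
$$X(d)\le c_1\quad\Longrightarrow\quad X(d/4)\le X(d)/2.$$

Suppose that $X(d)\le c_1$ for some $d$. Put $d_i=4^{-i}d$ and $\mu_i=\mu(d_i)$. Then $X(d_i)\to0$, and so $\mu_i^{p-1}=o(d_i^p)$.

For large $i$ we have $s-\mu_i>a$. Then $(B,s-\mu_i,2\mu_i)$ is admissible for every $B=B(x,d_i)$ with $|x|=R$. Lemma 4(c) gives
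$$|\{u>s-\mu_i\}\cap\tfrac12B|\le\frac{C\mu_i^{p-1}d_i^{n-p}}{Q\min_{[a,z]}g}=o(d_i^n),$$
uniformly in $x$. For large $i$, Lemma 4(b) with parameter $1/2$ gives $u\le s$ in every such $\frac14B$. Thus $M(R+d_i/4)\le s$, contradicting (9). So $X(d)>c_1$ for all $d$, which proves (11).

**Step 2: choice of good levels.** Let $H=\int_a^zg$. Define $z=t_0>t_1>\cdots$ by $\int_a^{t_i}g=2^{-i}H$, so that $t_i\downarrow a$. For $i\ge1$ put
$$L_i=t_{i-1}-t_i,\qquad\Lambda_i=2^{-i-1}H.$$
Let $s_i$ be a minimum point on $[t_i,t_{i-1}]$ of
$$F_i(t)=\int_{t_i}^tg-\Lambda_i\frac{t-t_i}{L_i}.$$
We have $F_i(s_i)\le0$ and $F_i(t_{i-1})=\Lambda_i$, so $s_i<t_{i-1}$.

If $s_i+t\le t_{i-1}$, minimality gives $\int_{s_i}^{s_i+t}g\ge\Lambda_it/L_i$. If $s_i+t>t_{i-1}$, this integral is at least $F_i(t_{i-1})-F_i(s_i)\ge\Lambda_i$. So $(s_i,L_i,\Lambda_i)$ satisfies (10).

**Step 3: summation.** Put $R_0=r+h$, $L_0=0$, and $R_i=R(s_i)$ for $i\ge1$. Since $s_i\downarrow a$, (9) gives $R_i\downarrow r$. Moreover $M(R_{i-1})-s_i\le L_i+L_{i-1}$. Applying (11) whenever $R_{i-1}>R_i$, we get
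$$(R_{i-1}-R_i)Q^{1/p}\le C(L_i+L_{i-1})\Lambda_i^{-1/p}.$$
On $[t_i,t_{i-1}]$ we have $\int_a^tg\le4\Lambda_i$. Summing over $i$ therefore gives
$$hQ^{1/p}\le C\sum_{i\ge1}L_i\Lambda_i^{-1/p}\le C\,T(a,z).\qquad∎$$

### Proof of Theorem 1: $1\Rightarrow2\Rightarrow3$

Assume (B) and $(D_1)$. Let $u$ be nontrivial, and fix $r$ with $M(r)>0$.

Split each $S_j$ with $r_j\ge r$ into $\ell_j=\lfloor1+h_j\beta(S_j)\rfloor$ shells of equal width. Proposition 6 applies to each piece. The corresponding open intervals of values of $M$ are disjoint, and
$$\ell_j\big(Q_j^{1/p}h_j/\ell_j\big)^{p'}\ge w_j.$$
Hence, for all $r'>r$,
$$V\big(M(r),M(r')\big)\ge c\sum_{j:\ S_j\subset\{r<|x|<r'\}}w_j.\tag{12}$$
Letting $r'\to\infty$ gives $V(M(r),\infty)=\infty$, and so $V(1,\infty)=\infty$. This proves $1\Rightarrow2$.

The implication $2\Rightarrow3$ holds because (3) implies $(D_1)$. ∎

The estimate (12) uses neither the divergence of $\sum w_j$ nor any condition on $g$ at infinity. It is therefore also an a priori growth estimate when nontrivial solutions exist.

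### Proof of Theorem 3

We first show that (KO) implies
$$\liminf_{a\to\infty}T(a,\infty)=0.\tag{13}$$
For $p=2$ this fact is due to [DDGR]. By (KO), $G(t)\to\infty$. For $G(t)>Y>0$, treating the cases $G(t)\ge4Y$ and $G(t)<4Y$ separately gives
$$\frac1Y\int_Y^{\min(2Y,G(t))}(G(t)-y)^{-1/p}dy\le C\,G(t)^{-1/p}.$$
By Fubini's theorem,
$$\frac1Y\int_Y^{2Y}T(G^{-1}(y),\infty)\,dy\le C\int_{G^{-1}(Y)}^\infty G^{-1/p}\,dt\to0\qquad(Y\to\infty).$$
This proves (13).

Now let $u$ be nontrivial. Applying Proposition 6 on infinitely many disjoint shells gives $V(M(r),\sup M)=\infty$ for large $r$. So $M$ is unbounded. Consequently $R(a)$ is finite for all $a$, and $R(a)\to\infty$ as $a\to\infty$. Proposition 6 with $r=R(a)$ gives $T(a,\infty)\ge c\,c_0^{1/p}$ for every large $a$. This contradicts (13).

For the converse, given $a>0$, define $y=y_a$ by
$$T(a,y(t))=(p')^{1/p}\,t.\tag{14}$$
Then $y'=(p'\int_a^yg)^{1/p}$. So $y$ is convex and $C^1$, with $y(0)=a$ and $y'(0)=0$. For $t>0$ it is $C^2$, with $y'>0$ and $((y')^{p-1})'=g(y)$. If (KO) fails, $y_1$ is defined on all of $[0,\infty)$, and $u(x)=y_1(|x_1|)$ solves $\Delta_pu=g(u)$. ∎

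## 6. Necessity: $3\Rightarrow1$ in Theorem 1

Suppose $V(1,\infty)=\infty$. By Section 3, $V(a,\infty)=\infty$ for every $a$. Concatenating finite families of intervals, we find
$$1\le a_1<z_1\le a_2<z_2\le\cdots,\qquad\sum_jT(a_j,z_j)^{p'}=\infty.$$

Let $n_*=n$ if $p<n$, and $n_*=p+1$ otherwise. In this section put
$$\gamma=\frac{n_*-p}{p-1}>0,\qquad b(x)=\frac{n_*-n}{|x|}\,1_{\{|x|>1\}}.$$
On nondecreasing radial functions that are constant in $B_1$, the operator $\Delta_p+b|D\cdot|^{p-1}$ equals
$$\mathcal LU=r^{1-n_*}\big((r^{\gamma+1}U')^{p-1}\big)'.$$
If $U$ is locally Lipschitz and $r^{\gamma+1}U'$ is nondecreasing, then $\mathcal LU$ is a non-negative measure. This monotonicity property is preserved by dilations and by locally finite sums.

**Building blocks.** Let $y=y_{a_j}$ be given by (14). Define $e_j>0$ by $y((4+5/\gamma)e_j)=z_j$. Then $e_j$ is a fixed multiple of $T(a_j,z_j)$, so $\sum e_j^{p'}=\infty$. Put $K_j=a_{j+1}-y(4e_j)$ and
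$$U_j(r)=\begin{cases}0,&r\le1,\\ y(e_j(r-1))-a_j,&1\le r\le5,\\ a_{j+1}-a_j-K_j(5/r)^\gamma,&r\ge5.\end{cases}$$
This function is continuous. By convexity of $y$,
$$K_j\ge z_j-y(4e_j)\ge(5e_j/\gamma)\,y'(4e_j),$$
so $U_j'(5+)\ge U_j'(5-)$. Hence $r^{\gamma+1}U_j'$ is nondecreasing. On $[2,4]$ the function $U_j$ is $C^2$, and
$$U_j'>0,\qquad\mathcal LU_j\ge e_j^p\,g(a_j+U_j)>0.\tag{15}$$

**Gluing.** Set
$$u(r)=a_1+\sum_jU_j(r/\rho_j),$$
where $\rho_1=1$ and the numbers $\rho_{j+1}\ge5\rho_j$ will be chosen inductively. The sum is locally finite, so $\mathcal Lu\ge0$ as a measure. For $r\in[2,4]$,
$$u(\rho_jr)=a_j+U_j(r)-(\rho_jr)^{-\gamma}\sum_{i<j}K_i(5\rho_i)^\gamma.$$
With $\rho_1,\dots,\rho_{j-1}$ fixed, the last term tends to zero in $C^2[2,4]$ as $\rho_j\to\infty$. By (15) and the continuity of $g$, we can choose $\rho_j$ so large that
$$\mathcal Lu\ge\tfrac12e_j^p\rho_j^{-p}g(u)\qquad\text{on }(2\rho_j,4\rho_j).$$

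Let $q=\frac12e_j^p\rho_j^{-p}$ on $\{2\rho_j<|x|<4\rho_j\}$ for each $j$, and $q=0$ elsewhere. Then $u(|x|)\ge1$ solves $\Delta_pu+b|Du|^{p-1}\ge qg(u)$ on $\mathbb R^n$.

With $\sigma=6/5$ we have $f_\sigma\ge c\,e_j^p\rho_j^{-p}$ on $(\frac52\rho_j,3\rho_j)$. So the integral in (3) is at least $c\sum e_j^{p'}=\infty$. Thus statement 3 fails, and Theorem 1 is proved. ∎

## 7. Proof of Theorem 2

Now $q$ may vanish on much of each shell, so Lemma 4(d) does not apply. Instead we show that $Du$ is small on the spheres where $q$ is large. We then use a radial cutoff whose gradient is supported on those spheres.

**Lemma 7.** *For each $\varepsilon\in(0,1)$ there is $\nu=\nu(\varepsilon,n,p,C_1,C_2)$, with $0<\nu\le\min(1,C_1/2)$, such that the following holds. Let $\delta\le\nu$, and let $\Sigma=S(R,d)$ satisfy $d\beta(\Sigma)\le\nu$. Let $k,m,Q>0$ and $R\le R'<R+d$. Suppose that:*

- *$M(R)\le k$ and $M(R+d)\le k+m$;*
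- *$q(x)\ge Q$ for $|x|\in E$, where $E\subset(R',R+d)$ and $|E|\ge\varepsilon d$;*
- *the set $F=\{t\in(k,k+m):g(t)<m^{p-1}/(\nu Qd^p)\}$ has measure at most $\nu m$.*

*Then $M(R'+\varepsilon d/12)\le k+m/4$.*

*Proof.* Passing to $u(d\,x)/m$, we may assume $d=m=1$, so that $R\ge1$. In this proof, constants may depend on $\varepsilon$ but not on $\nu$. Put $v=(u-k)_+$ and $\bar\nu=\nu^{1/p}+\nu^{1/p'}$. Let
$$E_0=E\cap(R'+\varepsilon/3,\,R+1-\varepsilon/3),\qquad Z=\{x:|x|\in E_0\}.$$
Then $|E_0|\ge\varepsilon/3$.

**The gradient is small on $Z$.** For $y\in Z$ and $B=B(y,\varepsilon/3)$, the triple $(B,k,1)$ is admissible. Lemma 4(c) gives
$$\int_{\frac12B}|Dv|^p\le C,\qquad\int_{\frac12B\cap\{u\in F\}}|Dv|^p\le C\nu,\qquad\big|Z\cap\tfrac12B\cap\{u\in(k,k+1)\setminus F\}\big|\le C\nu.$$
In $B$ we have $Dv=0$ outside $\{k<u<k+1\}$. Applying Hölder's inequality separately where $u\in F$ and where $u\notin F$, we obtain
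$$\int_{Z\cap\frac12B}|Dv|^{p-1}\le C\bar\nu.$$

Fix $x_0$ with $|x_0|\le R'$. Let $\omega(x)=e^{-\lambda|x-x_0|}$, where $\lambda\in(0,1]$ is fixed so that
$$pC_2\lambda\,e\,2^{(n-1)/p}\le C_1/2.$$
Cover $Z$ by the balls $\frac12B$ centred at the points of a maximal $\varepsilon/6$-separated subset of $Z$. Summing with the exponential weight gives
$$\int_Z\omega^p|Dv|^{p-1}\le C\bar\nu.\tag{16}$$

**The energy is small.** Put
$$\zeta(t)=\frac{|E_0\cap(t,\infty)|}{|E_0|},\qquad\eta(x)=\zeta(|x|)\,\omega(x),\qquad J=\|\eta Dv\|_p.$$
Then $\eta$ is Lipschitz and supported in $B_{R+1}$, where $v\le1$. It satisfies
$$|D\eta|\le\lambda\eta+(3/\varepsilon)\,\omega1_Z.$$
In particular, $\|b\eta\|_{L^p(\Sigma\cap\Omega)}\le\nu(\|D\eta\|_p+\|\eta\|_p)\le C\nu$.

The function $v$ vanishes in $B_R$, and $\zeta$ is nonincreasing. So for almost every unit vector $\xi$ and for $R<t<R+1$,
$$(\eta v)(t\xi)\le e\int_R^{R+1}(\eta|Dv|)(s\xi)\,ds.$$
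Integrating in polar coordinates and using $R\ge1$, we get
$$\|\eta v\|_p\le e\,2^{(n-1)/p}J.\tag{17}$$
Now (8) with $\Phi(u)=v$, together with (16), gives
$$C_1J^p\le pC_2\lambda\|\eta v\|_pJ^{p-1}+C\bar\nu+C\nu J^{p-1}.$$
By (17) and the choice of $\lambda$, the first term on the right is at most $C_1J^p/2$. Young's inequality gives $J^p\le C\bar\nu$, and hence $\|\eta v\|_p^p\le C\bar\nu$.

**Conclusion.** On $B=B(x_0,\varepsilon/3)$ we have $\eta\ge1/e$, so $|\{u>k+1/8\}\cap B|\le C\bar\nu$. If $\nu$ is small, Lemma 4(b) applies to $(B,k+1/8,1)$ with $\tau=1/8$. It gives $u\le k+1/4$ in $B(x_0,\varepsilon/12)$. Since $x_0\in\overline{B_{R'}}$ was arbitrary, the lemma follows. ∎

**Proposition 8.** *Let $\nu$ be given by Lemma 7 for $\varepsilon=\alpha/8$. Suppose $\delta\le\nu$, $h\beta(S(r,h))\le\nu$ and $M(r)>0$. Suppose also that $q(x)\ge Q>0$ for $|x|\in E$, where $E\subset(r,r+h)$ and $|E|\ge\alpha h/2$. Then the interval $I=(M(r),M(r+h))$ satisfies*
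$$N(I)\ge\tfrac18\nu\alpha\,hQ^{1/p}.$$

*Proof.* Write $I=(a,z)$. By Lemma 5, $z>a$ and $|E\cap(r,R(a))|=0$.

Put $t_i=a+2^{-i}(z-a)$. Let $R_0=r+h$ and $R_i=R(t_i)$ for $i\ge1$. Then $M(R_i)\le t_i$ and $R_i\downarrow R(a)$. For $i\ge0$ set
$$d_i=R_i-R_{i+2},\qquad m_i=t_i-t_{i+2}.$$
Call $i$ *good* if $|E\cap(R_{i+1},R_i)|>\varepsilon d_i$. Since $\sum d_i\le2h$, the other indices account for at most $\alpha h/4$ of the measure of $E$. Hence
$$\sum_{i\text{ good}}d_i\ge\alpha h/4.$$

For good $i$, consider Lemma 7 with $R=R_{i+2}$, $R'=R_{i+1}$, $d=d_i$, $k=t_{i+2}$, $m=m_i$, and the set $E\cap(R_{i+1},R_i)$. Since $k+m/4<t_{i+1}$, its conclusion would contradict (9). So its last hypothesis fails, and therefore
$$g_I^*(\nu m_i)\le\frac{m_i^{p-1}}{\nu Qd_i^p}.$$
As $g_I^*$ is nondecreasing, it follows that
$$\int_{\nu m_i/2}^{\nu m_i}(s\,g_I^*(s))^{-1/p}ds\ge\frac\nu2\,Q^{1/p}d_i.$$
These intervals of integration are disjoint, because $m_{i+1}=m_i/2$. Summing over good $i$ proves the claim. ∎

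**Proof of Theorem 2.** Take $\delta_0=\nu$ from Proposition 8. Suppose $M(r)>0$ for some $r$.

Split each $S_j$ with $r_j\ge r$ into $\ell_j=\lceil(1+h_j\beta(S_j))/\nu\rceil$ shells of equal width. In at least $\alpha\ell_j/2$ of them, $E_j$ occupies a fraction at least $\alpha/2$ of the radii. Apply Proposition 8 to these pieces and sum using (7). With constants that now also depend on $\alpha$,
$$N\big((M(r),\infty)\big)^{p'}\ge c\sum_{r_j\ge r}\ell_j\big(Q_j^{1/p}h_j/\ell_j\big)^{p'}\ge c\sum_{r_j\ge r}w_j=\infty.$$
This contradicts $N((1,\infty))<\infty$. ∎

## 8. Examples and sharpness

**Oscillating nonlinearities.** Let $g(t)=1+t^\lambda|\sin t|^\mu$ for $t\ge1$, where $\lambda,\mu>0$. Then $g_\theta(t)=1$ for large $t$, so (2) fails for all $\lambda,\mu,\theta$. Since $G(t)\asymp t^{\lambda+1}$, (KO) holds exactly when $\lambda>p-1$. We claim that
$$V(1,\infty)<\infty\iff N((1,\infty))<\infty\iff\lambda>\max(p-1,\mu).$$

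If $\lambda>\mu$, then for $y>1$
$$|\{t>1:g(t)<y\}|\le C\sum_{k\ge1}\min\big(1,(yk^{-\lambda})^{1/\mu}\big)\le Cy^{1/\lambda}.$$
So (4) gives $N((1,\infty))\le C\int_0^1y^{-(p-1)/\lambda}dy$, which is finite if also $\lambda>p-1$.

If $\lambda\le\mu$, then $g$ is uniformly bounded on the intervals $(k\pi,k\pi+1/k)$. Each contributes at least $c/k$ to $V$, so $V(1,\infty)=\infty$. If $\lambda\le p-1$, then (KO) fails. The claim now follows from (5).

For $p-1<\lambda\le\mu<p$, both (KO) and $\int_1^\infty(tg(t))^{-1/p}dt<\infty$ hold, but $V(1,\infty)=\infty$. By Theorem 1, Kon'kov's theorem therefore becomes false if $g_\theta$ is simply replaced by $g$, or if (2) is replaced by (KO).

**Oscillating weights.** Let $b$ be bounded, with $|b|\le C/|x|$. For large $|x|$ let
$$q(x)=|x|^{-p}(\log|x|)^{1-p}(\sin|x|)_+.$$
Then $f_\sigma(r)=0$ for large $r$, so (3) fails for every $\sigma$. However, $(D_{1/4})$ holds with $S_j=S(2^j,2^j)$ for large $j$ and $E_j=\{t\in(2^j,2^{j+1}):\sin t\ge1/2\}$, since $w_j\ge c/j$.

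Theorem 2 shows that all solutions are trivial for $g(t)=t^\lambda$ with $\lambda>p-1$. The same holds for the oscillating $g$ above when $\lambda>\max(p-1,\mu)$.

**The form bound.** Let $p<n$, $\Omega=\mathbb R^n$ and $A(x,\xi)=|\xi|^{p-2}\xi$, so that $C_1=1$. Given $\delta>p$, put
$$\gamma=\frac{\delta(n-p)}p,\qquad\mu=\frac{\gamma+p-n}{p-1}>0,\qquad b=\frac{\gamma}{|x|}\,1_{B_1}.$$
Hardy's inequality gives $\beta(\mathbb R^n)=0$.

The function $u=(1-|x|^\mu)_+$ lies in $W^{1,p}\cap L^\infty(\mathbb R^n)$. In $B_1\setminus\{0\}$ it satisfies
$$-\Delta_pu=\gamma\mu^{p-1}|x|^{\gamma-n}=b|Du|^{p-1}.$$
The flux through $\partial B_r$ is $O(r^\gamma)$, so $\Delta_pu$ has no mass at the origin. It has positive mass on $\partial B_1$.

Thus $u$ is a nontrivial solution of (1) with $q=1_{\{|x|>1\}}$ and $g(t)=t^p$. All hypotheses of Theorems 1 and 3 hold except $\delta<pC_1$. So the constant $pC_1$ cannot be increased.

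We do not settle the endpoint $\delta=pC_1$, or whether Theorem 2 holds for all $\delta<pC_1$. The necessity in Theorem 1 concerns the nonlinearity: we do not claim that $(D_\alpha)$ is necessary for an individual equation.
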